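\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}
\begin{document}

\title{Multiple-time distributions of a random walk with power-law memory
and a transition hidden from its propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the random walk of Boyer and Romo-Cruz, which at a constant rate
returns to the position it occupied $\tau$ steps earlier, with $\tau$ drawn
from a kernel decaying as $\tau^{-\beta}$. Its known solution describes the
position at a single time and has transitions at $\beta=1$ and $\beta=2$.
We prove the scaling limit of the joint distribution at any number of times,
for every $\beta\ge0$. A third transition appears at $\beta=3/2$, where the
single-time scaling function is regular. For $\beta\le3/2$, positions at
macroscopically distinct times become independent and the histogram of one
trajectory is self-averaging. For $3/2<\beta<2$, the limit is a Brownian
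motion indexed by a random tree. Its correlation function is obtained in
closed form and has a cusp of exponent $2\beta-3$. For $\beta\ge2$ the limit
is Brownian motion. We also solve the open problem of the relocation lengths
for $1<\beta<2$. They have L\'evy index $(4\beta-6)/(\beta-1)$ above the new
transition, while below it a finite fraction of them diverge with time.
\end{abstract}

\maketitle

\section{Introduction}

Random walks that return preferentially to places already visited are simple
models of how animals use a familiar territory. In the model of Boyer and
Solis-Salas \cite{bs}, the walker occasionally picks a time of its past
uniformly and jumps to where it then was. Boyer and Romo-Cruz \cite{brc}
added forgetting, by giving a memory of age $\tau$ the weight
$(1+\tau)^{-\beta}$. From an ansatz for the mean square displacement (MSD)
and a scaling hypothesis, they obtained all the asymptotic moments of the
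propagator. Diffusion is normal for $\beta>2$, subdiffusive and non-Gaussian
for $1<\beta<2$, and logarithmic and Gaussian for $\beta<1$.

This solution was later extended to heavy-tailed steps \cite{bp}. More is
known for kernels that depend on the remembered time itself and not on its
age \cite{bem}. For these, Mailler and Uribe Bravo \cite{mub} represented the
walk on a random recursive tree and proved limit theorems for the position
and the occupation measure. Large deviations and steeper kernels were treated
in \cite{bm}. These works include the case $\beta=0$. They rely on the fact
that different vertices are independently ancestors of a given vertex, which
fails when $\beta>0$. Localization by an impurity has also been studied,
rigorously for uniform memory \cite{am}, and for power-law memory by assuming
that two-time probabilities factorize \cite{mcb}.

The propagator, however, says little about an individual trajectory, which is
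what tracking data provide. Correlations, time averages and jump lengths all
involve two or more times. To our knowledge, none of them has been determined
in the subdiffusive regime. For the jump lengths, Ref.~\cite{brc} discussed
two conflicting scaling arguments and left the question open.

Here we obtain the scaling limit of all the multiple-time distributions, for
every $\beta\ge0$. The result of \cite{brc} is the case of one time and
$\beta\neq1,2$. We find that the subdiffusive regime consists of two phases,
separated by $\beta=3/2$. We compute the correlation function and the law of
the relocation lengths, whose tail agrees with neither of the earlier
arguments.

We borrow three ideas. The tree representation is adapted from \cite{mub}. A
single branch of the tree resembles a random walk with a barrier, whose
scaling limit is known \cite{im,hm}. Finally, Hammond and Sheffield \cite{hs}
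showed that ancestral lines with identically distributed power-law jumps
merge almost surely when the tail index is above $1/2$, but not when it is
below. Counting the common points of two independent lines, and evaluating
this count by Fourier transform, are methods from that setting
\cite{hs,blath,iw}. Our lines are not translation invariant, and their
normalization matters at leading order. Most of the work consists in
controlling their Green function and locating the points where they merge.

\section{Model and basic quantities}\label{sec:model}

The walker moves on $\mathbb Z$ in discrete time, with $X_0=0$. Fix $0<q<1$
and $\beta\ge0$, and let
\begin{equation}
F(\tau)=(1+\tau)^{-\beta},\qquad C(t)=\sum_{\tau=0}^tF(\tau).
\end{equation}
Each time $n\ge1$ receives an independent {\it mark} $(n^*,\eta_n)$:

{\it (i)} with probability $1-q$, $n^*=n-1$ and $\eta_n=\pm1$ is a fair sign.
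We then call $n$ a {\it walking time};

{\it (ii)} with probability $qF(\tau)/C(n-1)$, for $0\le\tau\le n-1$,
$n^*=n-1-\tau$ and $\eta_n=0$. This is a relocation.

The rule $X_n=X_{n^*}+\eta_n$ defines the model of \cite{brc}. The {\it line}
of $t$ is the set $A_t=\{t,t^*,t^{**},\dots,0\}$. It is the path of a
decreasing Markov chain with transition probabilities
\begin{equation}\label{p}
p(n,j)=(1-q)\delta_{j,n-1}+q\,\frac{F(n-1-j)}{C(n-1)},\qquad 0\le j<n.
\end{equation}
Its Green function is $U(t,k)={\rm Prob}(k\in A_t)$, which vanishes for
$t<k$. If $N_t$ is the number of walking times in $A_t$, then $X_t$ is a sum
of $N_t$ independent signs. Two lines coincide below their {\it meeting point}
$J=J(s,t)=\max(A_s\cap A_t)$. The events $k\in A_t$ and $J=k$ depend only on
the marks above $k$. Therefore
\begin{equation}\label{basic}
M_2(t)\equiv\langle X_t^2\rangle=\langle N_t\rangle=(1-q)\sum_{k=1}^tU(t,k),
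\qquad
\langle X_sX_t\rangle=\langle N_J\rangle=\langle M_2(J)\rangle .
\end{equation}

The lines of $r$ times $t_1<\dots<t_r$ can be built from independent ones.
Take $r$ independent copies $X^1,\dots,X^r$ of the model, and let $A^i$ be
the line of $t_i$ in copy $i$. Scan the times downward. At time $n$, use the
mark of copy $i$, where $i$ is the least index whose line, as built so far,
passes through $n$ (copy 1 if there is none). This choice depends only on
marks above $n$, so the selected marks have the correct law. Line $i$ then
follows $A^i$ down to a point $D_i$, where it joins a line of lower index:
\begin{equation}\label{D}
D_1=0,\qquad D_i=\max\{J^{ij}:\ j<i,\ J^{ij}\ge D_j\},\qquad
J^{ij}=\max(A^i\cap A^j).
\end{equation}
In particular, $J(s,t)$ is distributed as the highest common point of two
independent lines. Below that point they continue as two independent lines
with the same origin, so
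\begin{equation}\label{key}
U(s,k)\,U(t,k)=\langle U(J,k)^2\rangle .
\end{equation}

We write $\mu=\beta-1$ and, for $\beta>1$, $\zeta=C(\infty)$. The symbol
$\simeq$ means that the ratio tends to 1, and $c$ is a positive constant that
may change from line to line. For $0<\mu<1$ and ${\rm Re}\,z>0$ we define
\begin{equation}\label{Psi}
\Psi(z)=\mu\int_0^1\frac{1-u^z}{(1-u)^{\beta}}\,du
=\frac{\Gamma(1-\mu)\Gamma(z+1)}{\Gamma(z+1-\mu)}-1 .
\end{equation}
This is the Laplace exponent of a subordinator (an increasing L\'evy process)
$\xi$, meaning that $\langle e^{-z\xi_y}\rangle=e^{-y\Psi(z)}$. This
subordinator has no drift and an infinite jump rate.

\section{Summary of the main results}

\subsection{One-time distribution}\label{sec:one}

We have $M_2(t)\simeq m(t)$, where
\begin{equation}\label{m}
m(t)=(1-q)\times
\begin{cases}
\ln t\,/\,[q(1-\beta)E_\beta], & 0\le\beta<1,\\
3\ln^2t\,/\,(\pi^2q), & \beta=1,\\
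\mu\zeta\, t^{\mu}/\,[q\Psi(\mu)], & 1<\beta<2,\\
\pi^2t\,/\,(6q\ln t), & \beta=2,\\
t\,/\,(1+q\bar\tau), & \beta>2.
\end{cases}
\end{equation}
Here $E_\beta=\int_0^1(-\ln u)(1-u)^{-\beta}du$ and
$\bar\tau=\sum_\tau\tau F(\tau)/\zeta$. Moreover, $X_t/\sqrt{m(t)}$ converges
in law and with all moments to $\sqrt W\,G$, where $G$ is a standard Gaussian
independent of $W$. For $\beta\le1$ and for $\beta\ge2$, $W=1$. Otherwise,
\begin{equation}\label{W}
\langle W^r\rangle=r!\prod_{j=1}^r\frac{\Psi(\mu)}{\Psi(j\mu)} .
\end{equation}

This statement is only our starting point. For $\beta\ne1,2$ these are the
formulas of \cite{brc}. The law (\ref{W}) and the scales $t/\ln t$ and
$\ln^2t$ are known for closely related decreasing chains \cite{im,hm,ap}.
We include a short proof that covers all cases.

\subsection{Multiple-time distributions}\label{sec:multi}

Let $\nu=\min\{\max(\mu,0),1\}$ be the growth exponent of $m$. For any
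$0<\sigma_1<\dots<\sigma_r$ and $t_i=\lfloor\sigma_it\rfloor$,
\begin{equation}\label{main}
\frac{(X_{t_1},\dots,X_{t_r})}{\sqrt{m(t)}}\longrightarrow(Z_1,\dots,Z_r)
\end{equation}
in law and with all mixed moments. The limit is as follows.

$\bullet$ If $0\le\beta\le3/2$, the $Z_i$ are {\it independent}, and $Z_i$
has the law of $\sigma_i^{\nu/2}\sqrt W\,G$.

$\bullet$ If $\beta\ge2$, the $Z_i$ are the values of a standard Brownian
motion at the times $\sigma_i$.

$\bullet$ If $3/2<\beta<2$, the $Z_i$ are the values of a Brownian motion at
the leaves of a random tree. To build it, take independent copies $\xi^i$ of
$\xi$ and set $Y^i_y=\sigma_ie^{-\xi^i_y}$. The continuum line ${\cal A}^i$
is the closure of $\{Y_y^i:y\ge0\}$, and its part below $x$ is given the
length
\begin{equation}\label{Lambda}
\Lambda^i(x)=\Psi(\mu)\int_0^\infty(Y^i_y)^\mu\,{\bf 1}_{\{Y^i_y\le x\}}\,dy .
\end{equation}
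Glue these lines by the rule (\ref{D}), and let $\Sigma_{ij}$ be the length
shared by the paths from $\sigma_i$ and from $\sigma_j$ to 0. Given $\Sigma$,
the vector $Z$ is centered Gaussian with covariance $\Sigma$.

None of these limits depends on $q$.

\subsection{Correlations and time averages}\label{sec:corr}

For $3/2<\beta<2$ and $\ln(t/s)\to h\ge0$,
\begin{equation}\label{rho}
\frac{\langle X_sX_t\rangle}{\sqrt{M_2(s)M_2(t)}}\longrightarrow
\rho(h)=\frac{\displaystyle\int_0^\infty
\cos(\omega h)\,|\Psi(\mu/2+i\omega)|^{-2}\,d\omega}
{\displaystyle\int_0^\infty|\Psi(\mu/2+i\omega)|^{-2}\,d\omega}>0 .
\end{equation}
At short lags,
\begin{equation}\label{cusp}
1-\rho(h)\simeq
\frac{\int_0^\infty(1-\cos x)\,x^{-2\mu}dx}
{\Gamma(1-\mu)^2\int_0^\infty|\Psi(\mu/2+i\omega)|^{-2}d\omega}\;h^{2\beta-3},
\qquad h\to0 .
\end{equation}
Since $|\Psi|^{-2}$ decays as $\omega^{-2\mu}$, the denominator of
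(\ref{rho}) diverges at $\beta=3/2$.

The rescaled histogram of one trajectory is described by the time averages
$\bar\varphi_t=t^{-1}\sum_{n=1}^t\varphi\bigl(X_n/\sqrt{m(t)}\bigr)$. Their
variance tends to 0 for all bounded continuous $\varphi$ {\it if and only if}
$\beta\le3/2$. In that case,
\begin{equation}\label{hist}
\bar\varphi_t\longrightarrow
\int_0^1\bigl\langle\varphi(\sigma^{\nu/2}\sqrt W\,G)\bigr\rangle\,d\sigma
\quad\text{in mean square.}
\end{equation}

\subsection{Relocation lengths}\label{sec:len}

Let $1<\beta<2$, and let $\ell_t$ be the jump $X_{t+1}-X_t$, given that it is
a relocation. For each $n$, ${\rm Prob}(\ell_t=n)$ tends to a limit
$P_\infty(n)$, whose Fourier transform is given by Eq.~(\ref{chi}) below.

$\bullet$ If $3/2<\beta<2$, $P_\infty$ is normalized and
\begin{equation}\label{theta}
\sum_{|n|>x}P_\infty(n)\simeq {\rm const}\times x^{-\theta},\qquad
\theta=\frac{4\beta-6}{\beta-1}\in(0,2).
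\end{equation}

$\bullet$ If $\beta=3/2$, $P_\infty$ is normalized and its tail decays as
${\rm const}/\ln x$.

$\bullet$ If $1<\beta<3/2$, then $\sum_nP_\infty(n)<1$. A finite fraction of
the relocations have lengths that diverge with $t$.

The constants and the missing mass are given in Sec.~\ref{sec:levy}.

\section{Derivation of the results}

\subsection{One-time moments}

For a function $f$ of time, let ${\cal L}f(n)=f(n)-\sum_jp(n,j)f(j)$, that is,
\begin{equation}\label{L}
{\cal L}f(t+1)=f(t+1)-f(t)+\frac q{C(t)}\sum_{\tau=0}^tF(\tau)[f(t)-f(t-\tau)].
\end{equation}
Telescoping $f$ along a line gives
$f(t)=f(0)+\sum_{k=1}^tU(t,k){\cal L}f(k)$. Since $0\le U\le1$, finitely many
values of $k$ contribute only $O(1)$. This yields a comparison principle: if
$g\to\infty$, ${\cal L}g>0$ at large times and ${\cal L}f/{\cal L}g\to l$,
then $f/g\to l$. It turns the moment calculation of \cite{brc} into a proof.

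We claim that, for integers $r\ge1$,
\begin{equation}\label{Lm}
{\cal L}m^r\simeq(1-q)\lambda_r\,m^{r-1},
\end{equation}
where $\lambda_r=\Psi(r\mu)/\Psi(\mu)$ if $1<\beta<2$ and $\lambda_r=r$
otherwise. Here we replace $m(t)$ by $m(t+3)$, which is positive and
increasing, and take $f=m^r$ in (\ref{L}).

If $\beta<2$, the difference $f(t+1)-f(t)=O(m^r/t)$ is negligible. The sum in
(\ref{L}) is a Riemann sum in $u=1-\tau/t$. It is asymptotic to
$\gamma E_\beta\,t^{1-\beta}\ln^{\gamma-1}t$ for $f=\ln^\gamma t$ with
$\gamma\ge1$, and to $\Psi(\gamma)t^{\gamma-\mu}/\mu$ for $f=t^\gamma$ with
$\beta>1$. In both cases the integrand is dominated by a multiple of
$(-\ln u)(1-u)^{-\beta}$. Now $C(t)\simeq t^{1-\beta}/(1-\beta)$, $\ln t$ or
$\zeta$ for $\beta<1$, $\beta=1$ or $\beta>1$, and $E_1=\pi^2/6$. This gives
(\ref{Lm}).

If $\beta=2$, the terms $\tau\le\delta t$ of the sum contribute
$[1+O(\delta)+o(1)]f'(t)\ln t$, and the others $O(f'(t)/\delta)$. Hence
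${\cal L}f\simeq(q/\zeta)f'(t)\ln t$. If $\beta>2$, dominated convergence
gives ${\cal L}f\simeq(1+q\bar\tau)f'(t)$. Both agree with (\ref{Lm}).

Conditioning on the mark of $t+1$ gives
\begin{equation}
{\cal L}\langle N^r\rangle(t+1)=(1-q)\langle(N_t+1)^r-N_t^r\rangle .
\end{equation}
By induction on $r$, the right side is
$\simeq(1-q)r\langle N_t^{r-1}\rangle$, and the comparison principle yields
$\langle N_t^r\rangle/m(t)^r\to\prod_{j\le r}(j/\lambda_j)$. These numbers
are at most $r!$, so they determine a law, and $N_t/m(t)\to W$. As $X_t$ is a
sum of $N_t$ signs, the statements of Sec.~\ref{sec:one} follow. All moments
of $X_t/\sqrt{m(t)}$ are bounded, so in (\ref{main}) it suffices to prove
convergence in law.

\subsection{Green function}

The following three properties are proved in Appendix \ref{app:green}. First,
$U(t,k)$ is nonincreasing in $t$ for $t\ge k$. Second, for $0\le\beta\le2$
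and $t>k\ge1$,
\begin{equation}\label{bound}
U(t,k)\le\frac4q\,C(k)\,[\min(k,t-k)]^{\beta-2}.
\end{equation}
Third, for $1<\beta<2$ there is a nonincreasing function $v$ on $(1,\infty)$,
with $0<v(\infty)<\infty$, such that
\begin{equation}\label{scal}
U(t,k)\simeq\frac{\mu\zeta}{q}\,k^{\mu-1}v(y),\qquad
\int_1^\infty y^{-z-1}v(y)\,dy=\frac1{\Psi(z)} .
\end{equation}
The first relation holds when $k\to\infty$ and $t/k$ tends to a continuity
point $y$ of $v$. The second holds for ${\rm Re}\,z>0$.

For $\beta>1$ we also use the {\it free} model, in which all $n\in\mathbb Z$
carry marks, $\tau$ is unrestricted and $C$ is replaced by $\zeta$. Let $u_n$
be the probability that the free line of 0 contains $-n$. Comparing
transition probabilities along each path, we get
\begin{equation}\label{free}
u_{t-k}\le U(t,k)\le[\zeta/C(k)]^{t-k}\,u_{t-k}.
\end{equation}
Thus $u_n=\lim_kU(k+n,k)$ is nonincreasing. Its generating function is
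$1/[1-\phi_0(x)]$, where
\begin{equation}\label{phi}
\phi_\kappa(x)=x\,[(1-q)\cos\kappa+q\hat F(x)],\qquad
\hat F(x)=\zeta^{-1}\sum_{\tau\ge0}F(\tau)x^\tau .
\end{equation}
As $x\to1^-$, $1-\phi_0(x)$ is asymptotically proportional to $(1-x)^\mu$,
$(1-x)|\ln(1-x)|$ or $1-x$, for $\beta<2$, $\beta=2$ or $\beta>2$. By
Karamata's Tauberian theorem for monotone sequences \cite{bgt}, $u_n$ is
asymptotically proportional to $n^{\mu-1}$, $1/\ln n$ or 1, respectively.

\subsection{Meeting point of two lines}\label{sec:meet}

Let $s/t\to\sigma\in(0,1)$ and $b(k)=C(k)k^{\beta-2}$. For $\beta\le2$,
Eq.~(\ref{bound}) gives $U(s,k)\le c\,b(k)$ for $k\le s/2$ and
$U(t,k)\le c\,b(k)$ for $k\le s$.

{\it Case $\beta<3/2$.} Splitting the sum at $s/2$ and using (\ref{basic}),
\begin{equation}
{\rm Prob}(J\ge k_0)\le\sum_{k\ge k_0}U(s,k)U(t,k)
\le c\sum_{k\ge k_0}b(k)^2+c\,b(t)M_2(s).
\end{equation}
We have $b(k)=O(k^{\mu-1})$ for $\beta>1$ and $b(k)=O(k^{-1}\ln k)$ for
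$\beta\le1$. The series therefore converges and the last term tends to 0.
Hence $J$ remains bounded in probability.

{\it Case $\beta=3/2$.} Multiply (\ref{key}) by $k$ and sum over $k$. By the
same splitting, the left side is at most $ct$. On the right side,
(\ref{free}) gives
$\sum_kkU(j,k)^2\ge(j/2)\sum_{n\le j/2}u_n^2\ge c\,j\ln j$. Thus
$\langle J\ln J\rangle\le ct$, and $J/t\to0$ in probability.

{\it Case $3/2<\beta<2$.} Here we also allow $\sigma=1$, with $s\le t$. For
$z>0$,
\begin{equation}\label{I}
\sum_{k=1}^sk^{z+1-2\mu}U(s,k)U(t,k)\simeq
\Bigl(\frac{\mu\zeta}q\Bigr)^2t^zI_z(\sigma),\qquad
I_z(\sigma)=\int_0^\sigma x^{z-1}v(\sigma/x)\,v(1/x)\,dx .
\end{equation}
Indeed, by (\ref{bound}) and $U(t,k)\le U(s,k)$, the terms $k\le\delta t$
contribute at most $c\,\delta^zt^z$, and the terms $k\ge s-\delta t$ at most
$c\,\delta^{2\mu-1}t^z$. This is where $\mu>1/2$ is needed. In between,
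(\ref{scal}) and bounded convergence apply.

Now multiply (\ref{key}) by $k^{z+1-2\mu}$ and sum over $k\ge1$. The left
side is given by (\ref{I}). On the right side we use (\ref{I}) with $s=t=J$,
bounded values of $J$ contributing only $O(1)$. The result is
\begin{equation}\label{Jmom}
\langle(J/t)^z\rangle\longrightarrow I_z(\sigma)/I_z(1),\qquad z>0,
\end{equation}
which determines the limit law of $J/t$. As $z\to0$ we have
$zI_z(\sigma)\to v(\infty)^2$, so the ratio tends to 1 and this law has no
atom at 0. For $\sigma=1$, Eq.~(\ref{Jmom}) shows that $J/t\to1$ along every
sequence with $s/t\to1$. Equivalently, for each $\delta>0$ there are
$\epsilon\in(0,\delta)$ and $n_0$ such that
\begin{equation}\label{near}
{\rm Prob}\bigl(J(n,n')<(1-\delta)n\bigr)\le\delta
\quad\text{whenever}\quad n_0\le n\le n'\le(1+\epsilon)n .
\end{equation}

{\it Case $\beta\ge2$.} Let $w=\lfloor\delta t\rfloor$ with
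$\delta<\sigma/2$, and sum (\ref{key}) over $s-w\le k\le s$. Since
$\zeta/C(k)=1+O(1/k)$, Eq.~(\ref{free}) gives
\begin{equation}
\sum_{n=0}^wu_nu_{n+t-s}\le{\rm Prob}(J\ge s-w)\,e^{c\delta}\sum_{n=0}^wu_n^2 ,
\end{equation}
with $c$ independent of $\delta$. The sequence $u_n$ is slowly varying, so
both sums are $\simeq wu_t^2$. The lower limit of the probability is thus at
least $e^{-c\delta}$. It is also nondecreasing in $\delta$, so it equals 1.
Hence $J/t\to\sigma$ in probability.

\subsection{Joint distributions}

For $\beta\le3/2$ we use the independent copies of Sec.~\ref{sec:model}. By
construction, $X_{t_i}-X^i_{t_i}=X_{D_i}-X^i_{D_i}$. The event $D_i=d$
depends only on marks above $d$, so
\begin{equation}
\langle(X_{t_i}-X_{t_i}^i)^2\rangle\le4\langle M_2(D_i)\rangle .
\end{equation}
The ratio $M_2(D_i)/m(t)$ is bounded. It tends to 0 in probability by
Sec.~\ref{sec:meet}, because $D_i\le\max_{j<i}J^{ij}$. We may therefore
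replace the $X_{t_i}$ in (\ref{main}) by the independent variables
$X^i_{t_i}$, which proves the claim.

For $\beta>3/2$, let $\Sigma^{(t)}_{ij}=N_{J(t_i,t_j)}/m(t)$. Given the lines
and their walking times, the characteristic function of the left side of
(\ref{main}) is
\begin{equation}
\prod_{n\ {\rm walking}}\cos\Bigl(\sum_{i:\,n\in A_{t_i}}
\frac{\kappa_i}{\sqrt{m(t)}}\Bigr)
=\exp\Bigl[-\frac12\sum_{i,j}\kappa_i\kappa_j\Sigma^{(t)}_{ij}
+O\Bigl(\frac{{\rm tr}\,\Sigma^{(t)}}{m(t)}\Bigr)\Bigr].
\end{equation}
It is thus enough to find the limit law of $\Sigma^{(t)}$.

If $\beta\ge2$, then $N_{t_i}/m(t)\to\sigma_i$ in probability. For $i<j$, the
nonnegative variable $N_{t_i}-N_{J(t_i,t_j)}$ has mean
$M_2(t_i)-\langle M_2(J)\rangle=o(m(t))$. Hence
$\Sigma^{(t)}_{ij}\to\min(\sigma_i,\sigma_j)$, which is the Brownian
covariance.

If $3/2<\beta<2$, each line converges to a continuum line. One must also show
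that the discrete lines merge where the continuum lines intersect, and do not
merely come close. This is deduced from (\ref{near}) in Appendix
\ref{app:tree}, which proves that $\Sigma^{(t)}\to\Sigma$ in law.

\subsection{Correlation function and self-averaging}

Let $3/2<\beta<2$ and $\sigma=e^{-h}$. By (\ref{basic}) and (\ref{Jmom}),
$\langle X_sX_t\rangle/m(t)\to I_\mu(\sigma)/I_\mu(1)>0$. Set
$V(y)=e^{-\mu y/2}v(e^y)$ for $y>0$, and $V(y)=0$ otherwise. This function is
integrable and square integrable. The substitution $x=e^{-y}$ gives
\begin{equation}
I_\mu(\sigma)=\sigma^{\mu/2}\int V(y)V(y-h)\,dy .
\end{equation}
By (\ref{scal}), the Fourier transform of $V$ is $1/\Psi(\mu/2+i\omega)$, and
Parseval's identity yields (\ref{rho}). Stirling's formula gives
$|\Psi(\mu/2+i\omega)|\simeq\Gamma(1-\mu)\omega^\mu$, while
${\rm Re}\,\Psi(\mu/2+i\omega)\ge\Psi(\mu/2)>0$. Setting $\omega=x/h$ in the
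numerator of $1-\rho(h)$, we obtain (\ref{cusp}) by dominated convergence.

The variance of $\bar\varphi_t$ is the integral of a covariance over two
rescaled times in $[0,1]^2$. For $\beta\le3/2$ this covariance is bounded and
tends to 0 off the diagonal, which gives (\ref{hist}). For $\beta>3/2$, first
take $\varphi(x)=x$. The variance then tends to
\begin{equation}
\int_0^1\!\!\int_0^1(\sigma\sigma')^{\nu/2}
\rho\bigl(|\ln(\sigma/\sigma')|\bigr)\,d\sigma\,d\sigma'>0,
\end{equation}
with $\rho(h)=e^{-h/2}$ if $\beta\ge2$. The fourth moments are bounded, so
truncating $\varphi$ at a high level changes $\bar\varphi_t$ by a uniformly
small amount in mean square. Self-averaging thus fails for some bounded
continuous $\varphi$.

\section{L\'evy index of the relocation lengths}\label{sec:levy}

\subsection{Exact limit distribution}

Let $1<\beta<2$. We have $\ell_t=X_{t-\tau}-X_t$, where $\tau$ is independent
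of the past and has law $F(\tau)/C(t)$. In the free model, draw $\tau$ with
law $F(\tau)/\zeta$ and follow the lines of $-\tau$ and 0. If they meet, let
$\ell$ be the difference between their sums of $\eta$ above the meeting
point. Define $P_\infty(n)$ as the probability that they meet and $\ell=n$.

Fix a window length $w$. As $t\to\infty$, the law of $\tau$ and of the marks
in $(t-w,t]$, shifted by $t$, converges in total variation to the free one.
These variables determine the event $J(t-\tau,t)\ge t-w$, and the value of
$\ell_t$ on it. Outside this event, each of the $N'$ walking times of $A_t$
in the window adds an independent sign to $\ell_t$. The conditional
probability of $\ell_t=n$ is then at most $c/\sqrt{1+N'}$. A free line has
infinitely many walking times. Letting $t\to\infty$ and then $w\to\infty$, we
conclude that ${\rm Prob}(\ell_t=n)\to P_\infty(n)$.

Let $u_n(\kappa)$ be defined as $u_n$, but with a weight $e^{i\kappa\eta}$
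for each mark of the line above $-n$. Then
$\sum_nu_n(\kappa)x^n=1/[1-\phi_\kappa(x)]$. For $0<|\kappa|\le\pi$ the
absolute values of the coefficients of $\phi_\kappa$ sum to less than 1, so
the real sequence $u_n(\kappa)$ is absolutely summable. At fixed $\tau$, the
argument that gave (\ref{key}) now gives
\begin{equation}
u_n(\kappa)u_{n-\tau}(\kappa)=\sum_{j\le n}
\bigl\langle e^{i\kappa\ell}\,{\bf 1}_{\{J=-j\}}\bigr\rangle\,u_{n-j}(\kappa)^2 .
\end{equation}
We sum over $n$, apply Parseval's identity and average over $\tau$:
\begin{equation}\label{chi}
\chi(\kappa)\equiv\sum_nP_\infty(n)e^{i\kappa n}
=\frac{\int_{-\pi}^\pi{\rm Re}\,\hat F(e^{i\omega})\,S_\kappa(\omega)\,d\omega}
{\int_{-\pi}^\pi S_\kappa(\omega)\,d\omega},\qquad
S_\kappa(\omega)=\frac1{|1-\phi_\kappa(e^{i\omega})|^2}.
\end{equation}

\subsection{Large $\ell$ behavior}

Put $\varepsilon=(1-q)(1-\cos\kappa)$, so that
$1-\phi_\kappa(e^{i\omega})=1-\phi_0(e^{i\omega})+\varepsilon e^{i\omega}$.
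Since $\zeta x\hat F(x)$ is the polylogarithm ${\rm Li}_\beta(x)$, we have as
$\omega\to0$
\begin{equation}
1-\phi_0(e^{i\omega})\simeq q[1-\hat F(e^{i\omega})]\simeq a(-i\omega)^\mu,
\qquad a=\frac{q\,\Gamma(1-\mu)}{\mu\zeta}.
\end{equation}
The real part of $1-\phi_0(e^{i\omega})$ is positive for
$0<|\omega|\le\pi$ and of order $|\omega|^\mu$ near 0. Hence
$S_\kappa\le c(\varepsilon+|\omega|^\mu)^{-2}$ for small $\kappa$. By
dominated convergence, the numerator of $1-\chi(\kappa)$ tends to
\begin{equation}
Q=\int_{-\pi}^\pi[1-{\rm Re}\,\hat F(e^{i\omega})]\,S_0(\omega)\,d\omega
\in(0,\infty).
\end{equation}
The denominator behaves as
\begin{equation}\label{den}
\int_{-\pi}^\pi S_\kappa\,d\omega\simeq
\begin{cases}
\int_{-\pi}^\pi S_0\,d\omega<\infty, & \mu<1/2,\\[2pt]
4a^{-2}\ln(1/\varepsilon), & \mu=1/2,\\[2pt]
a^{-1/\mu}\varepsilon^{1/\mu-2}\int_{-\infty}^\infty|1+(-ix)^\mu|^{-2}dx,
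& \mu>1/2.
\end{cases}
\end{equation}
The first line follows by dominated convergence, and so does the third after
setting $\omega=(\varepsilon/a)^{1/\mu}x$. For the second, note that
$S_\kappa\simeq1/(a^2|\omega|)$ when $\varepsilon^2\ll|\omega|\ll1$, while the
regions $|\omega|\le\varepsilon^2/\delta$ and $|\omega|\ge\delta$ contribute
$O(1)$ for each fixed $\delta$.

The total mass of $P_\infty$ is $\chi(0^+)$. It equals 1 for $\mu\ge1/2$. For
$\mu<1/2$, the missing mass is $Q/\int_{-\pi}^\pi S_0\,d\omega>0$. For
$\mu>1/2$, Eq.~(\ref{den}) gives $1-\chi(\kappa)\simeq Q'|\kappa|^\theta$ with
\begin{equation}
\theta=4-\frac2\mu,\qquad
Q'=\frac{Q\,a^{1/\mu}\,[(1-q)/2]^{\theta/2}}
{\int_{-\infty}^\infty|1+(-ix)^\mu|^{-2}dx}.
\end{equation}
For $\mu=1/2$ it gives $1-\chi(\kappa)\simeq Qa^2/[8\ln(1/|\kappa|)]$.

To obtain the tails, we write
$1-\langle e^{-\lambda\ell^2}\rangle=\langle1-\chi(\sqrt{2\lambda}\,G)\rangle$
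and let $\lambda\to0$ by dominated convergence. Karamata's theorem \cite{bgt}
states that if the left side is $\simeq\lambda^\alpha l(1/\lambda)$, with
$0\le\alpha<1$ and $l$ slowly varying, then
${\rm Prob}(\ell^2>y)\simeq y^{-\alpha}l(y)/\Gamma(1-\alpha)$. Therefore
\begin{equation}
\sum_{|n|>x}P_\infty(n)\simeq
\begin{cases}
\frac2\pi\,\Gamma(\theta)\sin(\pi\theta/2)\,Q'\,x^{-\theta}, & 3/2<\beta<2,\\[2pt]
Qa^2/(8\ln x), & \beta=3/2,
\end{cases}
\end{equation}
which completes the proof of the statements of Sec.~\ref{sec:len}.

The two densities considered in \cite{brc}, $\ell^{-3}$ and
$\ell^{-(2\beta-1)}$, correspond to the indices 2 and $2\mu$. Since
$2\mu-\theta=2(1-\mu)^2/\mu>0$, the true tail is heavier than both. The three
indices agree only as $\beta\to2$. Both earlier arguments take the length of
a jump to be set by $\tau$. In fact, the lines of two nearby times can avoid
each other for very long, so that even a recent memory can be a distant
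place. Our result concerns $t\to\infty$ followed by $x\to\infty$. It does not
describe the intermediate range of lengths seen in the simulations of
\cite{brc}.

\section{Comparison with Markovian models of anomalous diffusion}

Reference \cite{brc} compared the case $1<\beta<2$ with the continuous time
random walk, which has the same MSD exponent. That process has uncorrelated
increments, so its correlation function is $e^{-\mu h/2}$ for all $0<\mu<1$.
It is linear at small $h$ and has no transition. The memory walk decorrelates
faster at short lags, as $h^{2\beta-3}$, and completely when $\beta\le3/2$.

For $\beta<1$ the propagator matches that of a scaled Brownian motion, that
is, a Brownian motion read at time $m(t)\propto\ln t$. It was suggested in
\cite{brc} that this could give access to first-passage and ergodic
properties. Our results show that the correspondence stops at one time. At
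fixed $s/t$ the correlation of the scaled Brownian motion is
$\sqrt{\ln s/\ln t}\to1$, whereas that of the memory walk tends to 0.

The extremes differ as well. The span of the scaled Brownian motion is of
order $\sqrt{m(t)}$. For the memory walk with $\beta\le3/2$, apply
(\ref{main}) to $r$ values $\sigma_i\in[1/2,1]$. The $Z_i$ are independent
with unbounded support, and $r$ is arbitrary. Hence
$\max_{n\le t}|X_n|/\sqrt{m(t)}\to\infty$ in probability. The visited sites
form an interval, so their number also grows faster than the root mean square
displacement.

\section{Conclusions}

We have extended the asymptotic solution of the walk with power-law memory
from the propagator to all multiple-time distributions, including the
marginal values of $\beta$. The transitions at $\beta=1$ and $\beta=2$ are
properties of one ancestral line. The transition at $\beta=3/2$ is a property
of two lines, which is why the scaling form of the propagator does not show
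it. At this point the macroscopic correlations vanish, single trajectories
become self-averaging, and the L\'evy index of the relocations reaches zero.

Equations (\ref{cusp}) and (\ref{theta}) tie two further exponents to that of
the MSD, with no free parameter. They could serve to test whether an observed
subdiffusion is due to this kind of memory. Our convergence results concern
finitely many times. The precise growth of the number of visited sites and
the first-passage distribution depend on the whole path and are not
determined here.

\appendix

\section{Properties of the Green function}\label{app:green}

{\it Monotonicity.} We adapt Brown's coupling for renewal processes with
decreasing failure rate \cite{brown}. For $n>j$, let
$H(n,j)=p(n,j)/\sum_{l\le j}p(n,l)$. If $n\ge j+2$, then
\begin{equation}\label{H}
\frac1{H(n,j)}=\sum_{l=0}^j\Bigl(\frac{n-j}{n-l}\Bigr)^\beta,
\end{equation}
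which is nondecreasing in $n$. At $n=j+1$ the right side of (\ref{H}) equals
$C(j)$, while $H=1-q+q/C(j)\ge1/C(j)$. So $H(n,j)$ is nonincreasing for all
$n>j$.

A line can be generated by scanning $j$ downward and accepting $j$ when an
independent uniform variable is below $H(n,j)$, where $n$ is the last
accepted point. Use the same variables for the lines of $t$ and $t+1$. By
induction, the last accepted point of the first line is never above that of
the second, so the first accepts whenever the second does. In this coupling
$A_{t+1}\cap[0,t]\subset A_t$. Hence $U(t+1,k)\le U(t,k)$ for $k\le t$.

{\it Upper bound.} For $n>k$,
\begin{equation}\label{rec}
U(n,k)=\sum_{j=k}^{n-1}p(n,j)U(j,k).
\end{equation}
Let $d=\min(t-k,\lceil k/2\rceil)$ and $R=\sum_{n=k}^{k+d}U(n,k)$. For
$j\ge k$ we have $\sum_{n=j+1}^{k+d}p(n,j)\le1-q+qC(d-1)/C(k)$. Summing
(\ref{rec}) thus gives $R\le1+[1-q+qC(d-1)/C(k)]R$, that is,
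\begin{equation}
R\le\frac{C(k)}{q\,[C(k)-C(d-1)]} .
\end{equation}
Since $2d-1\le k$, we have $C(k)-C(d-1)\ge d\,(2d)^{-\beta}$. By
monotonicity, $U(t,k)\le R/d\le2^\beta C(k)d^{\beta-2}/q$. As
$d\ge\min(k,t-k)/2$, this proves (\ref{bound}).

{\it Scaling form.} Let $1<\beta<2$ and
$T(j)=\zeta-C(j)\simeq j^{-\mu}/\mu$. For $j\ge k$, Eq.~(\ref{rec}) reads
\begin{equation}
C(j)[U(j,k)-U(j+1,k)]=qC(j)U(j,k)-q\sum_{l=k}^jF(j-l)U(l,k).
\end{equation}
Summing over $k\le j\le n$ gives
\begin{equation}\label{summed}
\sum_{j=k}^nC(j)[U(j,k)-U(j+1,k)]=q\sum_{j=k}^n[T(n-j)-T(j)]\,U(j,k).
\end{equation}
Take $n=\lfloor ky\rfloor$ with $y>1$. By monotonicity the left side lies
between $C(k)[1-U(n+1,k)]$ and $\zeta$. By (\ref{bound}) it therefore tends
to $\zeta$ as $k\to\infty$.

The functions $v_k(x)=qk^{1-\mu}U(\lfloor kx\rfloor,k)/(\mu\zeta)$ are
nonincreasing and bounded by $c[\min(1,x-1)]^{\mu-1}$. By Helly's theorem,
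every subsequence has a further subsequence that converges to some
nonincreasing $v$ at its continuity points. Since $T(j)\le c(j+1)^{-\mu}$,
dominated convergence in (\ref{summed}) gives
\begin{equation}
\int_1^y\bigl[(y-x)^{-\mu}-x^{-\mu}\bigr]v(x)\,dx=1,\qquad y>1 .
\end{equation}
Multiply by $(z+1-\mu)y^{\mu-z-2}$, with ${\rm Re}\,z>0$, and integrate over
$y>1$. Both terms converge absolutely, and we find
\begin{equation}
\bigl[(z+1-\mu)B(z+1,1-\mu)-1\bigr]\int_1^\infty x^{-z-1}v(x)\,dx=1,
\end{equation}
where $B$ is the Beta function. The bracket equals $\Psi(z)$. The Mellin
transform determines $v$, so the whole sequence $v_k$ converges. Monotonicity
extends the convergence to any $t/k\to y$. Finally,
$v(\infty)=\lim_{z\to0}z/\Psi(z)=1/(\mu E_\beta)$ is positive and finite.
This proves (\ref{scal}).

\section{Convergence of the tree for $3/2<\beta<2$}\label{app:tree}

{\it Single lines.} We use Theorems 1 and 2 of Haas and Miermont \cite{hm}.
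Suppose that a nonincreasing Markov chain on the nonnegative integers
satisfies $\alpha_n\sum_jp(n,j)(1-j/n)\delta_{j/n}\to\varpi$ weakly on
$[0,1]$, where $\alpha_n$ is regularly varying of index $\mu>0$ and $\varpi$
is a finite nonzero measure. Let $\xi$ be the subordinator with Laplace
exponent $\int(1-x^z)(1-x)^{-1}\varpi(dx)$. Start the chain at $n$, and
divide its states by $n$ and its number of jumps by $\alpha_n$. It then
converges in law in the Skorokhod topology, jointly with its absorption time,
to the process located at $e^{-\xi_y}$ at time
$\int_0^ye^{-\mu\xi_{y'}}dy'$.

For the chain (\ref{p}) the hypothesis holds with
$\alpha_n=\mu\zeta n^\mu/q$ and $\varpi(dx)=\mu(1-x)^{-\mu}dx$. Indeed, the
relocations give a Riemann sum for $\varpi$, and the walking times a mass
$O(\alpha_n/n)\to0$. The Laplace exponent is $\Psi$.

By Skorokhod's representation, we may assume that the $r$ independent lines
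converge almost surely. The sets $A^i/t$ then converge to ${\cal A}^i$ in the
Hausdorff distance. Each limit process decreases strictly until absorption,
so its passage time below $x$ is continuous in $x$. The passage times are
monotone in $x$ and therefore converge uniformly. Thus the number of points
of $A^i$ in $(0,xt]$, divided by $\alpha_t$, converges uniformly to
$\Lambda^i(x)/\Psi(\mu)$.

Along a line, the number of walking times minus $1-q$ times the number of
jumps is a martingale. Its final variance is $qM_2(t_i)$, so its maximum is
$o(m(t))$ in probability by Doob's inequality. Moreover
$(1-q)\alpha_t=\Psi(\mu)m(t)$. Hence the number of walking times of $A^i$ in
$(0,xt]$, divided by $m(t)$, converges to $\Lambda^i(x)$ in probability,
uniformly in $x$.

{\it Meeting points.} Let ${\cal J}^{ij}=\max({\cal A}^i\cap{\cal A}^j)$.
Hausdorff convergence gives $\limsup J^{ij}/t\le{\cal J}^{ij}$. For the
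reverse inequality, fix $\delta$ and take $\epsilon$ and $n_0$ from
(\ref{near}). Reveal the two discrete lines by always moving the higher one.
Stop as soon as their positions $n\le n'$ satisfy $n'\le(1+\epsilon)n$, which
happens at the latest when they meet. By the Markov property and
(\ref{near}), the event $\{n\ge n_0,\ J^{ij}<(1-\delta)n\}$ has probability
at most $\delta$.

If ${\cal J}^{ij}>0$, the two lines contain points $k\le k'$, one in each,
that are both $({\cal J}^{ij}+o(1))t$. Unless it has stopped earlier, the
exploration reaches $k'$ with the other line at its highest point not above
$k'$. That point is at least $k$, so for large $t$ the exploration stops
there. In either case $n\ge k'/(1+\epsilon)$. Therefore
\begin{equation}
\frac{J^{ij}}t\ge\frac{1-\delta}{1+\delta}\,{\cal J}^{ij}-o(1)
\end{equation}
outside an event of probability $\delta+o(1)$. As $\delta$ is arbitrary,
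$J^{ij}/t\to{\cal J}^{ij}$ in probability. By the remark after (\ref{Jmom}),
${\cal J}^{ij}>0$ almost surely.

{\it Absence of ties.} By a theorem of Kesten, a fixed positive number almost
surely lies outside the closed range of a driftless subordinator with
infinite jump rate \cite{bertoin}. So ${\cal A}^i$ almost surely misses any
fixed positive point other than $\sigma_i$. Take two different pairs
$\{i,j\}$ and $\{k,l\}$, labeled so that $i\notin\{k,l\}$. The point
${\cal J}^{kl}$ is positive and independent of ${\cal A}^i$. It differs from
$\sigma_i$, because ${\cal A}^k$ misses $\sigma_i$. Hence
${\cal J}^{kl}\notin{\cal A}^i$, and ${\cal J}^{kl}\ne{\cal J}^{ij}$ almost
surely.

With probability tending to 1, the rule (\ref{D}) therefore glues the
discrete and the continuum lines in the same pattern, and each $D_i/t$
converges to its continuum counterpart. For a given pattern, $\Sigma_{ij}$ is
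a finite sum of increments of the continuous functions $\Lambda^k$, taken
between the root, the gluing points and the leaves. The entry
$\Sigma_{ij}^{(t)}$ is the same sum for the rescaled counts of walking times.
Hence $\Sigma^{(t)}\to\Sigma$ in law.

\end{document}
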